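# Cube-free sets and Schur triples in $\mathbb Z/2^n\mathbb Z$: the conjectures of Long and Wagner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long and Wagner determined the size of the largest $d$-cube-free subset of $\mathbb Z/2^n\mathbb Z$ when $d$ is a power of two, and conjectured the answer for every $d$. We prove their conjecture for $d=3$ (the $5/8$ conjecture), for every $d=2^\ell+1$, and for $\gg X^{1/5}$ values $d\le X$. We show that it is nevertheless false for almost all $d$. We also answer a question of Samotij and Sudakov by finding the minimum number of Schur triples in a set of any given size.

## 1. Introduction

For a sequence $S=(x_1,\dots,x_d)$ in an abelian group, the set of its nonempty subset sums is a *$d$-cube*. We write $\Sigma(S)$ for the set of all subset sums, including the empty one. Let $G_n=\mathbb Z/2^n\mathbb Z$, let $\mu$ denote density, and put
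$$\tau(d)=\inf\{1-\mu(A):\ n\ge1,\ A\subseteq G_n\text{ contains no }d\text{-cube}\}.$$
Define $\lambda(1)=1$ and, for $d\ge2$,
$$\lambda(d)=\frac{1+\lambda(d-h+1)}{2h},$$
where $h$ is the largest power of two not exceeding $d$.

### Previous results

A *layer* of $G_n$ consists of all elements of one 2-adic valuation. Long and Wagner [1] showed that, for $n\ge d$, the largest $d$-cube-free union of layers has density $1-\lambda(d)$. Their Conjecture 1.12 says that $\tau(d)=\lambda(d)$ for all $d$. Their main theorem proves this for powers of two.

To my knowledge no other case was known. For $d=3$ the conjectured maximum density is $5/8$ [1, Conjecture 5.1]. Meng [2] proved the bound $2/3$. Ranđelović [3] recently improved it to $2/3-1/2257$, and proved the bound $5/8$ for sets containing at least two thirds of the odd residues.

Let $\mathrm{ST}(A)=\#\{(x,y)\in A^2:x+y\in A\}$. A set is *centred* if it is obtained by filling the layers in order of increasing valuation. Samotij and Sudakov [4] asked whether centred sets minimise $\mathrm{ST}$ among subsets of $G_n$ of a given size. Long and Wagner proved this for size $2^{n-1}+1$ and stated the general case as their Conjecture 1.7.

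### New results

**Theorem A.** We have $\tau(d)=\lambda(d)$ in the following cases:

1. $d=2^\ell+1$ with $\ell\ge1$;
2. $d=2+\sum_{i=1}^k(2^{\ell_i}-1)$, where $k\ge1$, $\ell_1\ge4$ and $\ell_{i+1}\ge\ell_i+5$.

In particular, every 3-cube-free subset of $G_n$ has at most $\frac58\,2^n$ elements.

Taking the $\ell_i$ to be multiples of 5 gives $\gg X^{1/5}$ values $d\le X$.

**Theorem B.** Let $q$ range over powers of two.

1. Fix $\varepsilon>0$. For $(\frac34+\varepsilon)q\le d<q$,
$$\tau(d)=\frac1q+\frac1{q^2}+O_\varepsilon(q^{-3}),\qquad\text{whereas}\qquad\lambda(d)\ge\frac1q+\frac2{q^2}.$$
2. For every $M$ there is $\eta>0$ such that $\tau(d)=\frac1{q-1}+O_M(q^{-M})$ for $(1-\eta)q\le d<q$.
3. We have $\tau(d)<\lambda(d)$ for all but $O(X^{0.88})$ integers $d\le X$.

**Theorem C.** Let $N=2^n$ and let $A\subseteq G_n$ have size $N-b$, where $b\ge1$. Let $H$ be the power of two with $H/2<b\le H$. Then
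$$\mathrm{ST}(A)\ge(N-H)(N+H-3b),$$
with equality for centred sets.

We do not determine the least $d$ with $\tau(d)<\lambda(d)$. The first undecided case is now $d=6$.

## 2. Preliminaries

We use Kneser's theorem [5]: if $X,Y$ are nonempty subsets of a finite abelian group and $H$ is the stabiliser of $X+Y$, then
$$|X+Y|\ge|X+H|+|Y+H|-|H|.$$

Pulling back along $G_{n+1}\to G_n$ preserves density and cube-freeness, so we may always take $n$ large when bounding $\tau$. Clearly $\tau$ is nonincreasing.

The next lemma is [1, Lemma 1.11]. Long and Wagner asked for a shorter proof, and we give one.

**Lemma 1.** Let $p\ge1$ be a power of two. If $s$ integers have no subset sum congruent to $p$ modulo $2p$, then they have at least $s-p+1$ disjoint nonempty subsequences with sums divisible by $2p$.

*Proof.* Work modulo $2p$. Remove minimal nonempty zero-sum subsequences $Z_1,\dots,Z_z$ until the remainder $Z_0$ has none. Order each $Z_i$, and let $P_i$ be its set of partial sums, including $0$. Then $|P_0|=|Z_0|+1$, and $|P_i|=|Z_i|$ for $i\ge1$.

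For $i\ge1$, the symmetric set $P_i-P_i$ lies in $\Sigma(Z_i)$, because each of its elements is the sum over an interval or over the complement of one. Also $P_0-P_0\subseteq\Sigma(Z_0)\cup-\Sigma(Z_0)$.

Put $P=P_0+\dots+P_z$. Every element of $P-P$ is a subset sum up to sign, so $P\cap(P+p)=\emptyset$. Hence $|P|\le p$. Moreover $P$ has trivial stabiliser, since every nontrivial subgroup contains $p$. Repeated use of Kneser's theorem gives
$$p\ge1+\sum_i(|P_i|-1)=1+s-z.\qquad\square$$

If $h\le d$ is a power of two and $A'$ is $(d-h+1)$-cube-free, Lemma 1 shows that $\{x:h\nmid x\}\cup 2hA'$ is $d$-cube-free. So, as in [1],
$$\tau(d)\le\frac{1+\tau(d-h+1)}{2h}.\tag{1}$$
In particular $\tau(d)\le\lambda(d)\le2/d$.

Now let $A\subseteq G=G_n$ have complement $B$, put $\beta=\mu(B)$, and let $q$ be a power of two. For $0<a<q$, let $\beta_a=\mathbb P(ax\in B)$, where $x$ is a uniformly random odd residue. This is the density of $B$ in the layer of $a$. Let $\beta_0$ be the density of $B$ in $qG$. Then
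$$q\beta=\beta_0+\beta_1+\dots+\beta_{q-1}.\tag{2}$$

Suppose $B$ meets every set $\{x,2x,\dots,(q-1)x\}$. The union bound gives $\mu(B\setminus qG)\ge1/q$. Applying this in $G,qG,q^2G,\dots$, with $n$ arbitrarily large, gives $\beta\ge1/(q-1)$. This recovers [1, Claim 2.2]:
$$\beta<\tfrac1{q-1}\ \Longrightarrow\ \{x,2x,\dots,(q-1)x\}\subseteq A\text{ for some }x.\tag{3}$$
Thus $\tau(d)\ge1/(q-1)$ for $d<q$.

## 3. Proof of Theorem A

Keep the notation above, with $q=2h$ and $h\ge2$. Put $u=\sum_{a=1}^{h-1}\beta_a$. Since $\beta_{h+a}=\beta_a$ for $0<a<h$, equation (2) becomes
$$q\beta=(u+\beta_h)+(u+\beta_0).\tag{4}$$

**Lemma 2.** If $u<1/2$, there is an $x$ with $x,2x,\dots,(h-1)x\in A$ such that
$$T=\{s\in qG:\ s+ax\in A\text{ for }0\le a<h\}$$
has density at least $1-u-\beta_0$ in $qG$.

*Proof.* As $2u<1$, some odd $x$ has $\pm x,\dots,\pm(h-1)x\in A$. These elements represent each class modulo $q$, other than $0$ and $h$, exactly once. The densities of $B$ in those classes add up to $2u$. After replacing $x$ by $-x$ if necessary, its densities in the classes of $x,\dots,(h-1)x$ add up to at most $u$. Now apply the union bound. $\square$

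Any 2-cube in $T$ extends, by adding $h-1$ copies of $x$ to its generators, to an $(h+1)$-cube in $A$. A set of density above $1/2$ contains a 2-cube. Hence every $(h+1)$-cube-free set satisfies
$$u+\beta_0\ge\tfrac12.\tag{5}$$

### Part 1

Suppose $A$ is $(h+1)$-cube-free and $\beta<\lambda(h+1)=3/(4h)$. By (4) and (5), we obtain a contradiction once we prove
$$u+\beta_h\ge1.\tag{6}$$

**The case $h\ge4$.** Here $(h+1)\beta<1$. So for every $x$ there is a $y$ with $y,y+x,\dots,y+hx\in A$. The cube generated by $y$ and $h$ copies of $x$ is not contained in $A$, so $B$ meets $\{x,\dots,hx\}$. Averaging over odd $x$ gives (6).

**The case $h=2$.** We need a classical consequence of Kneser's theorem: *a sum-free set $S\subseteq G$ of density above $3/8$ consists of odd residues.*

Indeed, let the stabiliser of $S+S$ have index $m$. The image $\bar S$ of $S$ in $\mathbb Z/m\mathbb Z$ is sum-free, and Kneser's theorem gives $3|\bar S|-1\le m$. For every power of two $m\ne2$ we have $\lfloor(m+1)/3\rfloor\le3m/8$. So $m=2$ and $\bar S=\{1\}$.

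**Claim.** If $x$ is odd and $x,2x\in A$, then $3x,6x\in B$.

*Proof.* The generators $(x,x,x)$ show that $3x\in B$. The generators $(x,x,y)$ show that
$$F(y):=1_B(y)+1_B(y+x)+1_B(y+2x)\ge1\quad\text{for all }y.$$
If $y\in A$ and $y+3x\in B$, then $F(y+x)=F(y)+1\ge2$. Such $y$ therefore have density at most $\mathbb E(F-1)=3\beta-1$. Using this twice, the set $S=A\cap(A-6x)$ satisfies
$$\mu(S)\ge1-\beta-2(3\beta-1)=3-7\beta>\tfrac38.$$

Suppose $6x\in A$. Then $S$ is sum-free, because $y,z,y+z\in S$ would give the cube generated by $(6x,y,z)$. So $S$ consists of odd residues. For every even $y$, one of $y$ and $y+6x$ therefore lies in $B$. Thus the density $e$ of $B$ among the even residues is at least $1/2$.

Averaging $F$ over odd $y$ gives $2\beta_1+e\ge1$. Hence $4\beta=2\beta_1+2e\ge3/2$, a contradiction. $\square$

Multiplication by 3 permutes the odd residues. So for random odd $x$, the Claim gives
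$$0\ge\mathbb P(x,2x\in A)-\mathbb P(x,2x\in B)=1-\beta_1-\beta_2.$$
This is (6), and part 1 is proved.

### Part 2

We use a stronger induction hypothesis. Call $d$ *good* if every $A\subseteq G_n$ with $\beta=\lambda(d)-\Delta$ and $\Delta>0$ contains a $d$-cube whose generating sequence $S$ satisfies
$$|\Sigma(S)|\le\frac7{8\Delta}.$$
A good $d$ has $\tau(d)=\lambda(d)$. Projection cannot increase $|\Sigma(S)|$, so we may still take $n$ large.

We show that $d=h+r-1$ is good in each of two cases:

- $r=2$ and $h\ge16$;
- $r>2$ is good and $h\ge16r$.

Part 2 then follows by induction on $k$. In both cases $r\le h/8$ and $\lambda(r)\le1/2$, so
$$(d+1)\lambda(d)=\frac{(h+r)(1+\lambda(r))}{2h}\le\frac{27}{32}<\frac78.\tag{7}$$

If $\beta<1/q$, then by (3) and (7) we can take $S$ to be $d$ copies of one element. So assume $\beta\ge1/q$. Then $q\Delta\le1/2$, and any cube with $|\Sigma(S)|\le7h/2$ suffices.

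Suppose $x,\dots,(d-1)x\in A$ for some $x$. Since $d\beta<1$, there is a $y$ with $y,y+x,\dots,y+(d-1)x\in A$. Then $S=(x,\dots,x,y)$ works, as $|\Sigma(S)|\le2d\le7h/2$.

Otherwise the union bound gives
$$1\le u+\beta_h+\sum_{a=1}^{r-2}\beta_a\le u+\beta_h+\frac{2(r-2)}h\,u.$$
For the second inequality, let $2^i<h$. At most $(r-2)/2^i$ integers in $[1,r-2]$ have valuation $i$, while exactly $h/2^{i+1}$ integers in $[1,h-1]$ do. Combining with (4),
$$\Big(1-\frac{2(r-2)}h\Big)u+\beta_0\le\lambda(r)-q\Delta.\tag{8}$$

*Suppose $r=2$.* The set $T$ of Lemma 2 has density at least $\frac12+q\Delta$. This gives a $d$-cube with $|\Sigma(S)|\le4h$, which suffices when $q\Delta\le7/16$. If $q\Delta>7/16$, then $T$ has density above $2/3$, so it contains some pair $\{s,2s\}$ by the union bound. This gives $|\Sigma(S)|\le3h$.

*Suppose $r>2$.* By (8), $\lambda(r)-\beta_0\ge q\Delta+7u/8$. As $r$ is good, $A\cap qG$ contains an $r$-cube with generators $S'$ such that
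$$w:=|\Sigma(S')|\le\frac{7}{8q\Delta+7u}.$$
For random odd $x$, the expected number of pairs $(a,s)\in[1,h-1]\times\Sigma(S')$ with $ax+s\in B$ is $uw<1$. Choose $x$ with no such pair, and append $h-1$ copies of $x$ to $S'$. The resulting $d$-cube lies in $A$ and has $|\Sigma(S)|\le hw\le7/(8\Delta)$. $\square$

## 4. Proof of Theorem B

The layered construction omits the whole class $q/2\pmod q$. We put part of that class back and remove an almost equal amount from a lower layer. The part removed is chosen so that it also destroys most cubes with many generators divisible by $q$.

Let $\mathbb T^m=(\mathbb R/\mathbb Z)^m$, with Haar measure $\nu$. We write $\|\cdot\|$ for the sup norm on $\mathbb R^m$ and for the induced distance to $0$ on $\mathbb T^m$.

### Two lemmas on the torus

**Lemma 3.** For all $m\ge1$ and $K\ge4$ there are a finite union of boxes $J\subseteq\mathbb T^m$ and a constant $C$ with the following properties.

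(a) The sets $J_a=\{t:at\in J\}$, for $1\le a<K$, are pairwise disjoint.

(b) If $L\ge C$ and $t+\Sigma(s_1,\dots,s_L)$ avoids $J$, then some nonempty subset sum of the $s_i$ has norm at most $C/L$.

*Proof.* Let $N$ be a large prime and let $\Lambda=(N^{-1}\mathbb Z/\mathbb Z)^m$. Join $y,y'\in\Lambda$ if $\|a'y-ay'\|\le10K/N$ for some distinct $a,a'\in[1,K-1]$. Multiplication by $a$, or by $a-a'$, permutes $\Lambda$. So the maximum degree and the number of loops are bounded independently of $N$.

Mark each vertex independently with probability $1/2$. Let $P$ be the set of marked loopless vertices with no marked neighbour. Any set of $N$ vertices contains $\gg N$ loopless vertices with disjoint closed neighbourhoods. It therefore misses $P$ with probability at most $e^{-cN}$, where $c=c(m,K)>0$.

For $y\in\Lambda$ and $v\in\mathbb Z^m$ with $\|v\|=N$, the discrete segment
$$\Gamma(y,v)=\{y+N^{-1}\lfloor jv/N\rfloor:0\le j<N\}$$
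has $N$ points, the floor being taken coordinatewise. There are only polynomially many such segments. So we can fix $N$ and $P$ such that $P$ meets all of them. Let $J$ be the set of points within $5/N$ of $P$.

Suppose $at$ and $a't$ are within $5/N$ of $y,y'\in P$ respectively. Then $\|a'y-ay'\|\le10K/N$, which forces $a=a'$. This proves (a).

For (b), put $C=2N^m(2N+1)^m$. By pigeonholing partial sums, any $N^m$ of the $s_i$ have a nonempty subset sum of norm at most $1/N$. So there are $\lfloor L/N^m\rfloor$ disjoint nonempty subsets whose sums are represented by vectors $z_i\in\mathbb R^m$ of norm at most $1/N$. Suppose all these norms exceed $C/L$.

Assign to each $z_i$ a vector $v\in\mathbb Z^m$ with $\|v\|=N$ such that $z_i/\|z_i\|$ is within $1/N$ of $v/N$. By the choice of $C$, the norms of the vectors assigned to some $v$ add up to at least 1. Add these vectors one at a time.

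A partial sum whose terms have total norm $\sigma\le1$ is within $1/N$ of $\sigma v/N$. The value of $\sigma$ starts at 0 and increases in steps of at most $1/N$. Choose $y\in\Lambda$ within $1/N$ of $t$. Then every point of $\Gamma(y,v)$ is within $4/N$ of $t+\Sigma(s_1,\dots,s_L)$. Hence the latter set meets $J$, a contradiction. $\square$

The next lemma adapts the differencing idea of Karmarkar and Karp, using cyclic shifts as in Prouhet's construction.

**Lemma 4.** Fix positive integers $m,k,M$ with $k\ge2$. There is a power $g$ of $k$ such that the following holds for large $q$. From any sequence of at most $q$ points of $\mathbb T^m$, one can discard $O(\sqrt q)$ terms and partition the rest into *blocks*. Each block consists of $k$ disjoint sets of size $g$ whose sums are pairwise within $q^{-M}$.

*Proof.* Lift the points to $[0,1)^m$, and write $\sigma(P)$ for the real sum of a set $P$ of terms. Put $Q=\lfloor q^{1/(2km)}\rfloor$ and $\rho_j=(2k/Q)^j$. A *level-$j$ block* is a tuple $(P_i)_{i\in\mathbb Z/k\mathbb Z}$ of disjoint sets of size $k^j$ whose sums are pairwise within $\rho_j$. Start by grouping the terms arbitrarily into level-0 blocks, discarding fewer than $k$.

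To a level-$j$ block associate the vector $(\sigma(P_i)-\sigma(P_0))_i\in[-\rho_j,\rho_j]^{km}$. Cut this box into $Q^{km}\le\sqrt q$ cells of side $2\rho_j/Q$. Group the blocks in each cell $k$ at a time, discarding fewer than $k\sqrt q$ blocks in total.

Given such a group $(P^s_i)_i$, $s\in\mathbb Z/k\mathbb Z$, put $P_i'=\bigcup_sP^s_{i+s}$. If $(c_i)_i$ is the centre of the cell, then every $\sigma(P'_i)$ is within $k\rho_j/Q$ of $\sum_s\sigma(P^s_0)+\sum_sc_s$. So $(P'_i)_i$ is a level-$(j+1)$ block. Stop at $j=2kmM+1$ and take $g=k^j$. $\square$

### The construction

**Proposition 5.** Fix a power of two $K\ge4$, a real $\varepsilon>0$ and an integer $M\ge1$. Let $q$ be a large power of two and let $(1-1/K+\varepsilon)q\le d<q$. Then
$$\tau(d)\le\frac{1+\tau(d-q/K-K)}q+O(q^{-M}).$$

*Proof.* All implied constants depend only on $K,\varepsilon,M$. Put
$$p=q/K,\qquad r=d-p-K,\qquad m=2M,\qquad L=\lceil\sqrt q\,\rceil.$$
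Take $J$ and $C$ from Lemma 3, and let $J^+$ be the set of points within $K^2q^{-M}$ of $J$. Let $A'$ be any $r$-cube-free subset of some $G_{n'}$, viewed as a periodic set of integers.

Define $\mathcal A\subseteq\mathbb Z\times\mathbb T^m$ as follows. The three congruence classes listed are disjoint because $K\ge4$.

| Class of $x$ | Condition for $(x,t)\in\mathcal A$ |
|---|---|
| $x\equiv p\pmod{2p}$ | $\frac K2t\notin J^+$ |
| $x\equiv q/2\pmod q$ | $at\in J$ for some odd $a\in[1,K-1]$ |
| $x\equiv0\pmod q$ | $x/q\in A'$ and $\lVert\frac K2t\rVert>C/L$ |
| all other $x$ | no condition |

By Lemma 3(a), the complement of $\mathcal A$ has density at most
$$\frac{\nu(J^+)}{2p}+\frac{1-\frac K2\nu(J)}q+\frac{1-\mu(A')+(2C/L)^m}q=\frac{1+(1-\mu(A'))}q+O(q^{-M}).$$
Here we used $K/(2q)=1/(2p)$ and $\nu(J^+)=\nu(J)+O(q^{-M})$.

For large $n$, choose $\theta\in(2^{-n}\mathbb Z/\mathbb Z)^m$ uniformly and put $A_\theta=\{x\in G_n:(x,x\theta)\in\mathcal A\}$. If $x$ has valuation $v$, then $x\theta$ is uniform on the grid of mesh $2^{v-n}$. The set $\mathcal A$ has finitely many distinct fibres, all Jordan measurable. So $\mathbb E\,\mu(A_\theta)$ tends to the density of $\mathcal A$ as $n\to\infty$. A cube in $A_\theta$ lifts to a cube in $\mathcal A$. It therefore suffices to prove that $\mathcal A$ is $d$-cube-free.

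Suppose $(x_i,t_i)_{i\in[d]}$ generates a cube in $\mathcal A$. For $I\subseteq[d]$, write $x_I$ and $t_I$ for the sums over $I$. Call a nonempty set $I$

- *null* if $q\mid x_I$;
- *special* if $x_I\equiv p\pmod{2p}$ or $x_I\equiv q/2\pmod q$.

Every special $I$ has $\frac K2t_I\notin J$. In the second case this follows from Lemma 3(a), since $K/2$ is even. We use two facts.

**(F1)** *No special set is disjoint from $L$ pairwise disjoint null sets.*

Otherwise its union with any collection of them is special. Lemma 3(b), applied to their $t$-sums multiplied by $K/2$, then gives a null set $Z$ with $\|\frac K2t_Z\|\le C/L$. This contradicts the definition of $\mathcal A$.

**(F2)** *Among any $K/2$ disjoint nonempty sets with $x$-sums divisible by $2p$, some nonempty union is null.*

This is the pigeonhole principle applied to partial sums.

**Step 1. There is a set $Y$ with $x_Y\equiv p\pmod{2p}$ and $|Y|\le p$.**

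Suppose no set has $x$-sum $p$ modulo $2p$. Lemma 1 gives $d-p+1$ disjoint nonempty sets with $x$-sums divisible by $2p$.

If no union of these has $x$-sum $q/2$ modulo $q$, divide their sums by $2p$ and apply Lemma 1 modulo $K/2$. We obtain at least $d-p+2-K/4\ge r$ disjoint null sets. Their sums, divided by $q$, give an $r$-cube in $A'$, which is impossible.

So some union has $x$-sum $q/2$ modulo $q$. By (F2), a minimal such union uses fewer than $K/2$ of the sets. The others yield $\gg q$ disjoint null sets, again by (F2). This contradicts (F1).

Hence there is a set $Y$ with $x_Y\equiv p\pmod{2p}$, and we take a minimal one. If $|Y|>p$, some nonempty proper subset has $x$-sum divisible by $p$. Either that subset or its complement in $Y$ contradicts minimality.

**Step 2. There are no $8L$ pairwise disjoint null sets.**

Otherwise the $L$ smallest of them have total size at most $q/8$. Delete these $L$ sets and also $Y$. At least $d-q/8-p\ge3q/8$ indices remain, and by (F1) they contain no special set.

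Lemma 1 gives at least $3q/8-p\ge q/8$ disjoint nonempty sets of remaining indices with $x$-sums divisible by $2p$. By (F2) we obtain $\gg q$ disjoint null sets avoiding $Y$. This contradicts (F1).

**Step 3. There are disjoint sets $Y_1,\dots,Y_{K-1}$ and an integer $y\equiv p\pmod{2p}$ with**
$$x_{Y_j}\equiv y\pmod q,\qquad\|t_{Y_j}-t_{Y_1}\|\le q^{-M}\quad\text{for all }j.$$

Fix a power of two $k\ge\max(2,2K/\varepsilon)$. Let $g$ be given by Lemma 4 with parameters $m+1,k,M+1$. It is a fixed power of two, so $g\mid p$ for large $q$.

Apply Lemma 4 to the points $(x_i/q,t_i)\in\mathbb T^{m+1}$, separately for each residue class of $x_i$ modulo $g$. Within a block, the $k$ sets have the same $x$-sum modulo $q$, because $q^{-M-1}<1/q$. This sum is divisible by $g$, since it has $g$ terms that are congruent modulo $g$.

From each block form $\lfloor k/(K-1)\rfloor$ disjoint *bundles* of $K-1$ sets. Since $(K-1)p+\varepsilon q\le d<q$, the number of bundles is at least
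$$\frac{d-O(\sqrt q)}{kg}\cdot\frac{k-K}{K-1}\ \ge\ \frac pg+\frac{\varepsilon q/2-O(\sqrt q)}{(K-1)g}.$$

Label each bundle by the common $x$-sum of its sets modulo $q$. Suppose no family of labels adds up to $p$ modulo $2p$. Divide the labels by $g$ and apply Lemma 1 modulo $2p/g$. This gives $\gg q$ disjoint nonempty families whose label sums are divisible by $2p$. Taking one set from each bundle and applying (F2) gives $\gg q$ disjoint null sets, contrary to Step 2.

So some family of bundles has label sum $y\equiv p\pmod{2p}$. Let $Y_j$ be the union of their $j$th sets. There are at most $q$ bundles, so the $t$-sums differ by at most $q\cdot q^{-M-1}$, as required.

**Step 4. The contradiction.**

Put $I_a=Y_1\cup\dots\cup Y_a$. Then $x_{I_{K/2}}\equiv q/2\pmod q$, so $a\,t_{I_{K/2}}\in J$ for some odd $a<K$. Both $a\,t_{I_{K/2}}$ and $\frac K2t_{I_a}$ are within $\frac{aK}2q^{-M}$ of $\frac{aK}2t_{Y_1}$. Hence $\frac K2t_{I_a}\in J^+$. But $x_{I_a}\equiv p\pmod{2p}$, so $(x_{I_a},t_{I_a})\notin\mathcal A$. $\square$

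### Deduction of Theorem B

The lower bounds on $\tau$ in parts 1 and 2 follow from (3).

**Part 1.** Apply Proposition 5 with $K=4$ and $M=3$. Since $r=d-q/4-4\ge q/2+\varepsilon q-4$, inequality (1) with $h=q/2$ gives $\tau(r)\le1/q+O_\varepsilon(q^{-2})$. This proves the upper bound on $\tau(d)$.

The recursion for $\lambda$ gives $\lambda(s)\ge2/q$ for all $s\le q/2$. Hence $\lambda(d)\ge1/q+2/q^2$.

**Part 2.** We may take $M$ to be a positive integer. Put $\tau_j=\tau\big(q-q/(2\cdot4^j)\big)$. For $1\le j\le M$, apply Proposition 5 with $K=4^j$ and $\varepsilon=1/(2K)$. As $\tau$ is nonincreasing, for large $q$ we get
$$\tau_j\le\frac{1+\tau_{j-1}}q+O_M(q^{-M}).$$
Since $\tau_0\le1$, iteration gives $\tau_M\le1/(q-1)+O_M(q^{-M})$. Take $\eta=4^{-M}/2$.

**Part 3.** Let $E=\{d:\tau(d)=\lambda(d)\}$ and $e_\ell=|E\cap[1,2^\ell]|$. Let $h=2^\ell$ be large and let $d\in E\cap[h,2h)$.

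By (1), $r=d-h+1$ lies in $E$. By part 1 with $\varepsilon=1/16$, we have $r<3h/4$. So either $r\le h/2$, or, by (1) again, $r-h/2+1\in E\cap[1,h/4]$. Therefore
$$e_{\ell+1}\le e_\ell+e_{\ell-1}+e_{\ell-2}+1.$$
The real root of $z^3=z^2+z+1$ is $1.839\ldots<2^{0.88}$, which proves part 3. $\square$

## 5. Proof of Theorem C

We express the number of Schur triples as the corank of a matrix and reduce that matrix modulo 2. The linear-algebraic approach to addition theorems goes back to Dias da Silva and Hamidoune, and Károlyi used roots of unity to treat cyclic groups of prime-power order. The final dimension count is a special case of the syzygy-gap computations of Han and Monsky; we prove it directly.

Let $B=G_n\setminus A$, so that $|B|=b$. Inclusion–exclusion gives
$$\mathrm{ST}(A)+\mathrm{ST}(B)=N^2-3Nb+3b^2.\tag{9}$$
So the inequality of Theorem C is equivalent to
$$\mathrm{ST}(B)\le H^2-3Hb+3b^2.\tag{10}$$

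If $A$ is centred, then $B$ lies in the subgroup of order $H$, and its complement in that subgroup is sum-free. Identity (9) for that subgroup gives equality in (10).

Inequality (10) is trivial for $b=1$. So write $H=2Q$ and $b=Q+c$, with $1\le c\le Q$.

**Reduction modulo 2.** Let $\zeta$ be a primitive $N$th root of unity and put $P(T)=\prod_{z\in B}(T-\zeta^z)$. Consider multiplication by $P(XY)$ on
$$\mathbb Z[\zeta][X,Y]/(P(X),P(Y)),$$
which is a free $\mathbb Z[\zeta]$-module of rank $b^2$. Over $\mathbb C$, evaluation at the points $(\zeta^x,\zeta^y)$ with $x,y\in B$ diagonalises this map. The diagonal entries are $P(\zeta^{x+y})$, so its rank is $b^2-\mathrm{ST}(B)$.

The minimal polynomial of $\zeta$ is $T^{N/2}+1$, so $\zeta\mapsto1$ defines a ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_2$. Applying it cannot increase the rank. With $X=1+u$ and $Y=1+v$, the reduced map is multiplication by $(u+v+uv)^b$ on $\mathbb F_2[u,v]/(u^b,v^b)$.

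The rank of the reduced map is at least that of multiplication by $(u+v)^b$. Indeed, monomials with independent images under the latter map also have independent images under the former, as one sees by taking lowest-degree parts.

Writing $R=\mathbb F_2[u,v]$ and $w=u+v$, we conclude that
$$\mathrm{ST}(B)\le\dim_{\mathbb F_2}R/(u^b,v^b,w^b).$$

**Computing the dimension.** Put
$$\sigma_1=(u^{Q-c},v^{Q-c},w^{Q-c}),\qquad\sigma_2=(v^cw^c,\ u^cw^c,\ u^cv^c).$$
Since $u^Q+v^Q+w^Q=0$, their cross product is $\sigma_1\times\sigma_2=(u^b,v^b,w^b)$. So over the fraction field of $R$ they form a basis for the linear relations among $u^b,v^b,w^b$.

Suppose $\sigma=f_1\sigma_1+f_2\sigma_2$ has polynomial entries. Then so does $\sigma\times\sigma_2=f_1(u^b,v^b,w^b)$. As $u^b$ and $v^b$ are coprime, $f_1\in R$. Likewise $f_2\in R$.

The module of relations is therefore free on $\sigma_1,\sigma_2$. Their total degrees are $b+Q-c=H$ and $b+2c=3b-H$. Hence $R/(u^b,v^b,w^b)$ has Hilbert series
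$$\frac{1-3z^b+z^H+z^{3b-H}}{(1-z)^2}.$$
Its value at $z=1$ is
$$\tfrac12\big(H^2+(3b-H)^2-3b^2\big)=H^2-3Hb+3b^2.$$
This proves (10). $\square$

**Remark.** Long and Wagner also conjectured that centred sets minimise the number of $2^k$-cubes [1, Conjecture 1.9]. With cubes counted by generating tuples, as for $\mathrm{ST}$, this is false.

The centred set of density $31/32$ contains every 16-cube whose generators are all $1$ modulo 32. These tuples form a proportion $2^{-80}$ of $G_n^{16}$. On the other hand, as $n\to\infty$, almost all tuples have distinct subset sums. So for a uniformly random set of the same size, the expected proportion tends to $(31/32)^{2^{16}-1}<e^{-2000}$.
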